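\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\bC P}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\OU}{\varOmega^U}
\newcommand{\zp}{\mathcal{Z}_P}
\newcommand{\bcs}{\mathbin{\#}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[The splitting principle and quasitoric manifolds]
{The splitting principle and cobordism of quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

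\begin{abstract}
We give a short proof of the theorem of Buchstaber, Panov and Ray that
omnioriented quasitoric manifolds represent all complex cobordism
classes of dimension greater than $2$. Toric generators for the
cobordism ring are obtained from the splitting principle, without
evaluating a single characteristic number. Sums are realised by placing
two caps on a prism, and are identified by cancelling two terms in a
fixed point formula.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}

The splitting principle reduces questions about complex vector bundles
to questions about sums of line bundles. In this note we use it to
simplify the construction of quasitoric representatives for the
elements of the complex cobordism ring $\OU_*$.

Quasitoric manifolds were introduced by Davis and Januszkiewicz
\cite{da-ja91}. They have dimension $2n$, and carry a locally standard
action of the torus $T^n$ whose orbit space is a simple convex polytope.
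Orienting such a manifold and each of its facial submanifolds defines an
\emph{omniorientation}, and hence a stably complex structure. The
following result was stated by Buchstaber and Ray \cite{bu-ra01}, and its
proof was completed by Buchstaber, Panov and Ray
\cite[Theorem~5.9]{b-p-r07}. Since $\OU_*$ vanishes in odd dimensions, it
accounts for all classes of dimension $>2$.

\smallskip
\noindent{\bf Theorem \ref{main}.}
\emph{For $n\geq2$, each element of $\OU_{2n}$ is represented by a
connected quasitoric manifold, equipped with the $T^n$--invariant stably
complex structure that arises from an omniorientation.}
\smallskip

There are two things to prove: that quasitoric manifolds generate
$\OU_*$, and that a sum of their classes has a connected representative
of the same kind.

Earlier treatments of the first step exhibit a family of toric
manifolds, compute its characteristic numbers $s_n$, and check the
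divisibility conditions of Milnor and Novikov. The original family
\cite{bu-ra98} consists of projective bundles over bounded flag
manifolds; the simplest that we know is due to L\"u and Panov
\cite{lu-pa16}, and is adopted in the survey \cite{c-l-p19}. We replace
this computation by one observation. \emph{Projectivisation is linear
over $\OU_*$, so every projective bundle is a linear combination of split
projective bundles over products of projective spaces.} The latter are
toric, and Milnor's classical generators are projective bundles, so
induction on dimension does the rest. The idea of splitting the bundles
that define Milnor's generators goes back to \cite{bu-ra98}, and the
bordism of $\BU(r)$ is well known, but we have not found this argument in
the literature.

The second step is carried out in \cite{bu-ra01} and \cite{b-p-r07} by
forming equivariant connected sums, comparing stably complex structures
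across the neck, and locating an obstruction in the cohomology ring. The
obstruction is then removed by inserting a bounding product of
$2$--spheres. We retain the connected sum of polytopes, the condition on
signs, and the idea of a bounding intermediary, all of which belong to
those papers. But we define the polytope by one formula, and never glue
manifolds or bundles. As in Darby's work on equivariant bordism
\cite{darb15}, additivity is read off from the fixed points. The
intermediary is just the double of one of the summands.

Beyond elementary bordism theory, we quote two classical theorems. The
first underlies all previous proofs as well. For $i\leq j$, let
$H_{i,j}\subset\CP^i\times\CP^j$ be the \emph{Milnor hypersurface}
$z_0w_0+\dots+z_iw_i=0$.

\begin{thm}[Milnor, Novikov]\label{mino}
A complex cobordism class is determined by its Chern numbers. The ring
$\OU_*$ is generated by the classes $[\CP^k]$ for $k\geq1$ and
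$[H_{i,j}]$ for $2\leq i\leq j$.
\end{thm}

Proofs may be found in \cite[Chapter VII]{ston68} and
\cite[Part II, Corollary 10.8]{adam74}. The second is the localisation
formula of \cite{at-bo84} and \cite{be-ve82}.

\begin{thm}[Atiyah--Bott, Berline--Vergne]\label{abbv}
Let a torus $T$ act smoothly on a closed oriented $2n$--manifold $N$, with
finitely many fixed points. For any $\alpha\in H_T^{2n}(N;\bQ)$, the value
of the underlying non-equivariant class on $[N]$ is
$\sum_p\alpha|_p/e(\tau_pN)$. Here $p$ ranges over the fixed points, $e$
is the equivariant Euler class, and the sum is formed in the field of
fractions of $H^*(BT;\bQ)$.
\end{thm}

Section \ref{quma} contains the standard background on quasitoric
manifolds, with proofs, so that nothing need be imported from the papers
above. The two steps occupy Sections \ref{prbu} and \ref{cosu}
respectively, and Section \ref{exre} illustrates them in low dimensions.

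Throughout, $e_1,\dots,e_n$ is the standard basis of $\bZ^n$, and
$T_I<T^m$ is the coordinate subtorus indexed by $I\subseteq\{1,\dots,m\}$.
We write $\CP(\xi)$ for the bundle of lines in a complex vector bundle
$\xi$.

\section{Quasitoric manifolds}\label{quma}

The material of this section is known; see \cite{da-ja91},
\cite{b-p-r07}, and \cite{bu-pa15}, and for signs and weights
\cite{pano01} and \cite{b-p-r10}.

Consider an oriented simple polytope of dimension $n\geq1$,
\[
P\;=\;\{x\in\bR^n:h_i(x)\geq0\ \text{ for }1\leq i\leq m\},
\]
with one affine function $h_i$ for each facet, and let
$I(x)=\{i:h_i(x)=0\}$. A \emph{labelling} assigns a vector
$\lambda_i\in\bZ^n$ to each facet, in such a way that
$\{\lambda_i:i\in I(v)\}$ is a basis of $\bZ^n$ for every vertex $v$. We
call the elements of the dual basis the \emph{weights} at $v$, and denote
them collectively by $w(v)$. The labels define a homomorphism
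$T^m\to T^n$, whose kernel $K$ satisfies $T^m=K\times T_{I(v)}$ for every
vertex $v$.

Write $h=(h_1,\dots,h_m)$ and $\varrho(z)=(|z_1|^2,\dots,|z_m|^2)$, and
define
\[
\zp\;=\;\varrho^{-1}\bigl(h(\bR^n)\bigr)\;\subset\;\bC^m,
\]
so that $\zp/T^m=P$. At a point over $x\in P$, the image of $d\varrho$ is
spanned by the coordinate vectors with indices outside $I(x)$; and the
$dh_i$ with $i\in I(x)$ are independent, because $P$ is simple. So
$\varrho$ is transverse to $h(\bR^n)$, and $\zp$ is a regular level set
of $m-n$ real quadratic functions, each invariant under $T^m$. The
isotropy subgroups $T_{I(x)}$ meet $K$ trivially. Thus $M=\zp/K$ is a
closed $2n$--manifold, on which $T^n=T^m/K$ acts with orbit space $P$. It
is connected, because $P$ and $T^n$ are.

The normal bundle of $\zp$ and the bundle of tangents along the
$K$--orbits are both equivariantly trivial. Dividing $\tau(\bC^m)|_{\zp}$
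by $K$ therefore gives a $T^n$--equivariant isomorphism
\begin{equation}\label{stab}
\tau(M)\oplus\bR^{2(m-n)}\;\cong\;\rho_1\oplus\dots\oplus\rho_m,
\end{equation}
where $\rho_i=\zp\times_K\bC$ is the line bundle associated to the $i$th
coordinate. In particular, $M$ is orientable. Over the interior of $P$, we
use the section $x\mapsto\sqrt{h(x)}$ to identify $M$ with
$\operatorname{int}P\times T^n$, and orient it by the form
$\prod_k dx_k\wedge d\theta_k$; the $x_k$ are positively oriented
coordinates on $P$, and the $\theta_k$ are angular coordinates on $T^n$.
This orientation and the complex line bundles $\rho_i$ make up the
omniorientation of $M$. After reflecting one trivial summand if
necessary, \eqref{stab} respects orientations. It is then the
\emph{induced} stably complex structure, and is visibly
$T^n$--invariant.

Now fix a vertex $v$, and let $I=I(v)$. Any $K$--orbit on which
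$z_j\neq0$ for all $j\notin I$ has a unique point at which these
coordinates are real and positive. Since the $h_i$ with $i\in I$ are
affine coordinates on $\bR^n$, the remaining coordinates $(z_i:i\in I)$
of this point define a chart on $M$. In this chart $T^n\cong T_I$ acts
linearly, with weights $w(v)$. Such charts cover $M$, so $M$ is
quasitoric and has exactly one fixed point over each vertex. Moreover
$|z_i|^2=h_i(x)$ and $\theta=\sum_{i\in I}(\arg z_i)\lambda_i$ over the
interior of $P$. Hence the complex orientation of the chart differs from
the orientation of $M$ by the \emph{sign}
\begin{equation}\label{sign}
\sigma(v)\;=\;\sign\bigl(\det(dh_i)_{i\in I}\cdot
\det(\lambda_i)_{i\in I}\bigr),
\end{equation}
where the first determinant is formed in positively oriented coordinates.

At the fixed point over $v$, the fibres of the $\rho_i$ with $i\in I$
have weights $w(v)$, and the other fibres have weight zero. Let
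$c_\omega$ be a monomial of degree $2n$ in the Chern classes, and write
$c_\omega(w)$ for the corresponding monomial in the elementary symmetric
functions of $w$. Applying Theorem \ref{abbv} to the equivariant class
$c_\omega(\rho_1\oplus\dots\oplus\rho_m)$ yields
\begin{equation}\label{vert}
c_\omega[M]\;=\;\sum_v\sigma(v)\,\frac{c_\omega(w(v))}{c_n(w(v))}\,.
\end{equation}

We call $[M]$ the \emph{class} of the labelled polytope $P$, and refer to
cobordism classes of this form as \emph{quasitoric}. By Theorem
\ref{mino}, $[M]$ depends only on the oriented manifold $M$ and the
Chern classes of $\bigoplus_i\rho_i$. Three consequences are immediate.
Reversing the orientation of $P$ gives a labelled polytope
$\overline{P}$, whose class and signs are the negatives of those of $P$.
The product $P\times P'$, with labels $(\lambda_i,0)$ and
$(0,\lambda'_j)$, gives the manifold $M\times M'$ and has class
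$[M][M']$. Finally, changing the basis of $\bZ^n$ does not alter $K$; so
if we keep the orientation of $M$, it alters neither the class nor the
signs.

\section{Projective bundles}\label{prbu}

Let $J=(j_1,\dots,j_r)$ be a sequence of non-negative integers, where
$r\geq2$. We write $\eta_k$ for the tautological line bundle over the
$k$th factor of $B_J=\CP^{j_1}\times\dots\times\CP^{j_r}$, and consider the
complex manifold
\[
V_J\;=\;\CP(\eta_1\oplus\dots\oplus\eta_r).
\]
It is a familiar toric variety, and has positive dimension.

\begin{lem}\label{vjqt}
The class $[V_J]$ is quasitoric.
\end{lem}
\begin{proof}
Let $P=\varDelta^{j_1}\times\dots\times\varDelta^{j_r}\times
\varDelta^{r-1}$, and take the barycentric coordinates as the $h_i$. Then
$\zp=S^{2j_1+1}\times\dots\times S^{2j_r+1}\times S^{2r-1}$. Mapping
$(z_1,\dots,z_r,u)$ to the line through $(u_1z_1,\dots,u_rz_r)$ identifies
$V_J$ with the quotient of $\zp$ by a subtorus $K<T^m$, which acts freely
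by
\[
(z_1,\dots,z_r,u)\;\longmapsto\;
(t_1z_1,\dots,t_rz_r,\;tt_1^{-1}u_1,\dots,tt_r^{-1}u_r).
\]
(Whenever $j_k=0$, we omit the $k$th factor and set $z_k=t_k=1$.) By
freeness, each $T_{I(v)}$ maps isomorphically to $T^m/K\cong T^n$, so $K$
arises from a labelling. The $\rho_i$ consist of $j_k+1$ copies of
$\overline{\eta}_k$ for each factor, together with the bundles
$\overline{\gamma}\otimes\eta_k$, where $\gamma$ is tautological over
$V_J$. The Euler sequences of the base and the fibre show that their sum
is stably isomorphic to the complex tangent bundle. It remains only to
orient $P$ so that $V_J$ receives its complex orientation.
\end{proof}

If $\xi$ is a complex $r$--plane bundle over a stably complex manifold
$B$, then $\CP(\xi)$ is stably complex, because the tangents along its
fibres form a complex bundle. The construction applies equally well to
bordisms, and commutes with multiplying $B$ by a closed manifold. It
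therefore defines a homomorphism of $\OU_*$--modules
\begin{equation}\label{proj}
\OU_*(\BU(r))\longrightarrow\OU_{*+2r-2},\qquad
[B,\xi]\longmapsto[\CP(\xi)].
\end{equation}

The splitting principle describes the domain of \eqref{proj}. The
following version is standard, and we include its proof for completeness;
compare \cite[Part~II, \S4]{adam74}, and \cite[Theorem 2]{le-pa12} for the
algebraic analogue.

\begin{lem}\label{split}
The $\OU_*$--module $\OU_*(\BU(r))$ is generated by the classes
$\beta_J=[B_J,\eta_1\oplus\dots\oplus\eta_r]$, as $J$ ranges over the
sequences of length $r$.
\end{lem}
\begin{proof}
The fundamental classes of the $B_J$ form a basis for the integral
homology of $(\CP^\infty)^r$. Their images span $H_*(\BU(r))$, because the
dual map is the inclusion of the symmetric polynomials in
$\bZ[t_1,\dots,t_r]$, which is a split monomorphism of groups.

The Schubert cells of $\BU(r)$ have even dimension. If $X_d$ denotes the
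$2d$--skeleton and $X_{-1}=\varnothing$, we therefore have exact sequences
\[
\OU_*(X_{d-1})\longrightarrow\OU_*(X_d)\longrightarrow
\OU_*(X_d,X_{d-1})\;\cong\;\OU_*\otimes H_{2d}(\BU(r)).
\]
By cellular approximation, the $\beta_J$ of dimension $2d$ lift to
$\OU_{2d}(X_d)$, and we have just seen that their images generate the
right-hand module. Induction on $d$ shows that $\OU_*(X_d)$ is generated
by the lifts of the $\beta_J$ of dimension $\leq2d$. Every singular
manifold lies in some $X_d$, so the proof is complete.
\end{proof}

\begin{prop}\label{gens}
The classes $[V_J]$ generate the ring $\OU_*$.
\end{prop}
\begin{proof}
Each generator $H$ of Theorem \ref{mino} has the form $\CP(\xi)$, where
$\xi$ has rank at least $2$. For $\CP^k$ the base is a point, and
$H_{i,j}$ projects onto $\CP^i$ with fibre a hyperplane in $\CP^j$. So
Lemma \ref{split} and \eqref{proj} give
\[
[H]\;=\;\sum_Ja_J[V_J]
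\]
for certain homogeneous elements $a_J\in\OU_*$. Since $V_J$ has positive
dimension, every $a_J$ has smaller dimension than $H$. Thus if the subring
generated by the $[V_J]$ contains all classes of dimension $<2n$, it also
contains every $[H]$ of dimension $2n$, and hence the whole of
$\OU_{2n}$. The result follows by induction, starting from $\OU_0=\bZ$.
\end{proof}

\section{Connected sums}\label{cosu}

From now on we assume that $n\geq2$. Sending a vertex of a simple polytope
to infinity turns it into a half-infinite prism with a cap. Two such
prisms may be pointed towards one another and intersected. This gives an
explicit model for the connected sum of \cite[\S6]{bu-ra01}.

\begin{lem}\label{glue}
Let $P$ and $P'$ be labelled $n$--polytopes, with vertices $v$ and $v'$ of
opposite sign. Then there is a labelled polytope $P\bcs P'$ whose class is
the sum of their classes. Its vertices correspond to the vertices of $P$
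and $P'$ other than $v$ and $v'$, and have the same signs.
\end{lem}
\begin{proof}
Use the functions $h_i$ that vanish at $v$ as coordinates $x_1,\dots,x_n$,
and change the basis of $\bZ^n$ so that the facet $x_i=0$ has label $e_i$.
Treat $P'$ in the same way. Then
\[
P=\{x\geq0:f(x)\leq1\}\quad\text{and}\quad P'=\{x\geq0:f'(x)\leq1\},
\]
where $f=\max_jf_j$ and $f'=\max_kf'_k$ are maxima of linear forms, one
for each remaining facet. By \eqref{sign}, the orientations of $P$ and
$P'$ are $\sigma(v)$ and $\sigma(v')$ times the standard orientation of
$\bR^n$, and are therefore opposite.

Let $\varDelta$ be the simplex $\{y\geq0:y_1+\dots+y_n=1\}$. As $P$ and
$P'$ are bounded, $f$ and $f'$ are positive on $\varDelta$. Choose a
constant $c$ that exceeds them both on $\varDelta$, and define
\begin{equation}\label{caps}
P\bcs P'\;=\;
\bigl\{(y,t)\in\varDelta\times\bR:\;f(y)\leq t\leq2c-f'(y)\bigr\}.
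\end{equation}
This is a convex $n$--polytope.

The projective transformation $\phi(y,t)=y/t$ pulls back $x_i$ to
$y_i/t$, and $1-f_j(x)$ to $(t-f_j(y))/t$. So it identifies the polyhedron
$E=\{(y,t):y\in\varDelta,\ t\geq f(y)\}$ with $P\setminus\{v\}$, and
matches their defining functions up to a positive factor. The facets of
$E$ other than the \emph{walls} $y_i=0$ lie in the region $t<c$. So do all
its vertices, because the $n$ walls have no common point. Near any point
with $t\leq c$, the polytope \eqref{caps} coincides with $E$. In the same
way, $\phi'(y,t)=\phi(y,2c-t)$ identifies it near any point with $t\geq c$
with the corresponding part of $P'\setminus\{v'\}$.

It follows that $P\bcs P'$ is simple and has the stated vertices. Its
facets are the $n$ walls, which we label by the $e_i$, and the remaining
facets of $P$ and $P'$, which keep their labels. Every vertex sees the
same labels as before, so we have a labelling with the same weights. The
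maps $\phi$ and $\phi'$ differ by a reflection, while $P$ and $P'$ are
oppositely oriented. We may therefore orient $P\bcs P'$ so that both maps
preserve orientation, and then \eqref{sign} shows that every vertex keeps
its sign.

Finally, add together the formulae \eqref{vert} for $P$ and $P'$. The
terms indexed by $v$ and $v'$ cancel, since they have equal weights and
opposite signs, and what remains is the formula for $P\bcs P'$. So Chern
numbers add, and Theorem \ref{mino} applies.
\end{proof}

\begin{prop}\label{group}
For $n\geq2$, the quasitoric classes form a subgroup of $\OU_{2n}$.
\end{prop}
\begin{proof}
They include $[\CP^1]^n$, and are closed under negation. Given labelled
polytopes $P$ and $P'$, apply Lemma \ref{glue} to any vertex of $P$ and
the same vertex of $\overline{P}$. The resulting double
$D=P\bcs\overline{P}$ has class zero. Every other vertex of $P$ appears in
$D$ once with each sign, and there are at least $n\geq2$ of them. So $D$
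has at least two vertices of each sign. We may therefore attach $P$ to
$D$, and still have a vertex of either sign at which to attach $P'$. The
class of $(D\bcs P)\bcs P'$ is the required sum.
\end{proof}

\begin{thm}\label{main}
For $n\geq2$, each element of $\OU_{2n}$ is represented by a connected
quasitoric manifold, equipped with the $T^n$--invariant stably complex
structure that arises from an omniorientation.
\end{thm}
\begin{proof}
By Proposition \ref{gens}, the group $\OU_{2n}$ is spanned by products of
the $[V_J]$. These are quasitoric by Lemma \ref{vjqt}, so the subgroup of
Proposition \ref{group} is the whole group.
\end{proof}

Our representatives all have the form $\zp/K$, so we also recover the
application to quadrics given in \cite{b-p-r07}.

\begin{cor}
For $n\geq2$, each element of $\OU_{2n}$ contains the orbit space of a
torus acting freely on a non-singular complete intersection of real
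quadrics.\qed
\end{cor}

\section{Examples and concluding remarks}\label{exre}

Nothing in this section is needed for the proof.

\begin{exa}
The coefficients $a_J$ of Proposition \ref{gens} never have to be found,
but they may be computed in small cases. For the flag manifold $H_{2,2}$
we obtain
\[
[H_{2,2}]\;=\;[V_{(1,1)}]-[V_{(2,0)}]+2[\CP^1][\CP^2]-[\CP^1]^3.
\]
As a check, the five manifolds have Chern numbers $(c_1^3,c_3)$ equal to
$(48,6)$, $(44,8)$, $(56,6)$, $(54,6)$, and $(48,8)$ respectively, and
each has $c_1c_2=24$.
\end{exa}

\begin{exa}
The triangle $P$ with labels $e_1$, $e_2$, and $-e_1-e_2$ has class
$[\CP^2]$ and three positive vertices, so Lemma \ref{glue} cannot be
applied to two copies of $P$. Its double is a square with two vertices of
each sign. Attaching a copy of $P$ at each negative vertex gives a hexagon
of class $2[\CP^2]$, all of whose vertices are positive. This is the class
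for which Feldman observed that a direct connected sum fails, as reported
in \cite[\S6]{b-p-r07}.
\end{exa}

\begin{rem}
Proposition \ref{group} uses the fact that $P$ has at least three
vertices, and this explains the restriction on dimension. An interval has
only two, so \eqref{vert} gives $c_1[M]\in\{0,\pm2\}$ when $n=1$, and
$2[\CP^1]$ is not quasitoric.
\end{rem}

\begin{rem}
The proof retains the refinement of \cite{bu-ra01} and \cite{b-p-r07} that
the orbit polytope may be taken to be a connected sum of products of
simplices. On the other hand, it does not single out \emph{polynomial}
generators among toric varieties. That finer problem is the subject of
\cite{wilf16} and \cite{so-us16}, where the numbers $s_n$ play an essential
part.
\end{rem}

\end{document}
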